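\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{Monotonicity, rigidity and blow-up for a semilinear fractional parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study weak solutions, of arbitrary sign, of $(\partial_t-\Delta)^su=|u|^{p-1}u$, where $0<s<1$ and $p>1$. We prove that Bustamante's monotonicity formula holds with no regularity or growth assumption on the derivatives of the extension. In the whole Sobolev subcritical range we then show that the monotone quantity is bounded along an ancient solution only if the solution is independent of $x$. In the same range, every solution that blows up does so with the rate, the constant and the local shape of the $x$-independent solution. Both statements fail for every supercritical $p$, and the first also fails at the critical exponent.
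\end{abstract}

\maketitle

\section{Introduction}

A monotonicity formula is usually the first step towards a description of singularities. For the equation $\partial_tu-\Delta u=|u|^{p-1}u$ with subcritical $p$, this description is by now classical. Giga and Kohn \cite{GK85,GK87,GK89} found the monotone quantity and the behavior at blow-up points. Giga, Matsui and Sasayama \cite{GMS} obtained the blow-up rate for solutions of arbitrary sign (see \cite{MTZ} for non-convex domains). Merle and Zaag \cite{MZ98,MZ00} classified the ancient solutions that obey this rate.

This article concerns the fully fractional equation
\begin{equation}\label{eq}
(\partial_t-\Delta)^su=f(u):=|u|^{p-1}u,\qquad x\in\R^d,
\end{equation}
where $d\ge1$, $0<s<1$, $p>1$, and
\[
(\partial_t-\Delta)^su:=\frac1{|\Gamma(-s)|}\int_0^\infty(u-S_ru)\frac{dr}{r^{1+s}},\qquad S_ru(\cdot,t):=e^{r\Delta}u(\cdot,t-r).
\]
We use throughout the constants
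\[
a=1-2s,\quad \beta=\frac s{p-1},\quad \gamma=2\beta+s-\frac d2,\quad
\kappa=\Big(\frac{\Gamma(\beta+s)}{\Gamma(\beta)}\Big)^{\frac1{p-1}},\quad \eta_s=\frac{2s|\Gamma(-s)|}{4^s\Gamma(s)}.
\]
The Sobolev exponent is $p_S=\frac{d+2s}{d-2s}$ if $d>2s$, and $p_S=\infty$ otherwise, so that $\gamma$ has the sign of $p_S-p$. The functions $0$ and $\pm\kappa(T_*-t)^{-\beta}$ solve \eqref{eq}. We call them \emph{flat}.

Let $U(X,t)$, where $X=(x_0,x)\in\R^{d+1}_+$, be the extension of $u$ introduced in \cite{NS,ST}. Given a center $(\xi,\theta)\in\R^d\times\R$ and $t<\theta$, put
\[
\cG_{\xi,\theta}(X,t):=(4\pi)^{-d/2}(\theta-t)^\gamma\exp\Big(-\frac{x_0^2+|x-\xi|^2}{4(\theta-t)}\Big),
\]
\begin{equation}\label{J}
\J_{\xi,\theta}(t):=\frac1{2\eta_s}\int_{\R^{d+1}_+}x_0^a\Big(|\nabla U|^2+\frac{\beta U^2}{\theta-t}\Big)\cG_{\xi,\theta}\,dX-\frac1{p+1}\int_{\R^d}|u|^{p+1}\cG_{\xi,\theta}\big|_{x_0=0}\,dx.
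\end{equation}
Up to a constant factor and a reversal of time, the main theorem of Bustamante \cite{B} is the identity
\begin{equation}\label{DJ}
\frac d{dt}\J_{\xi,\theta}(t)=-\frac1{\eta_s}\int_{\R^{d+1}_+}x_0^a\Big(\partial_tU-\frac{(x_0,x-\xi)\cdot\nabla U+2\beta U}{2(\theta-t)}\Big)^2\cG_{\xi,\theta}\,dX.
\end{equation}
It is obtained there as a high-dimensional limit of an elliptic formula. The solution is assumed bounded and H\"older continuous, and integrability conditions are imposed on first and second derivatives of $U$.

Several works address the singularities of \eqref{eq}. Ferreira and de Pablo \cite{FdP} studied blow-up for nonnegative memory data. Sire, Wei, Wu and Ye \cite{SWWY} found a monotonicity formula that does not use the extension. For $p\le p_S$ they considered ancient solutions with the type I bound $|u|\le L(-t)^{-\beta}$, and proved that such a solution is flat if it is self-similar, or if $\limsup_{t\to0}(-t)^\beta|u(0,t)|>0$. Guo, Ouyang and Xie \cite{GOX} proved a Liouville theorem for entire solutions and a universal estimate, for $u\ge0$, $d\ge2$ and $p<p_S$. In that case their estimate gives the type I bound. For positive solutions with $s=1/2$, see the earlier work of Quittner \cite{Qb}. These results do not give the blow-up rate of sign-changing solutions, the sharp constant in the rate, or a classification of all type I ancient solutions.

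Here we settle these three questions. We first prove \eqref{DJ} for every $p>1$ and every weak solution that is bounded up to each time before the final one (Theorem \ref{mono}). Our main result is the corresponding rigidity statement, Theorem \ref{rigid}: if $p<p_S$, $u$ is a solution in $(-\infty,T)$ and $\theta\le T$, then
\begin{equation}\label{introA}
\lim_{t\to-\infty}\J_{\xi,\theta}(t)<\infty\quad\Longleftrightarrow\quad u\text{ is flat}.
\end{equation}
Along the way we show that every type I ancient solution is flat when $p\le p_S$ (Theorem \ref{MZ}), which removes the additional hypothesis of \cite{SWWY}. We deduce in Theorem \ref{blow} that, for $p<p_S$, every solution that blows up at time $T$ satisfies
\begin{equation}\label{introB}
\lim_{t\to T}(T-t)^\beta\|u(\cdot,t)\|_\infty=\kappa,
\end{equation}
and is close to a flat solution, at the natural scale, wherever it is large. No condition is placed on the sign or the dimension.

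The range of $p$ in \eqref{introA} is optimal, since the equivalence fails for every $p\ge p_S$. Likewise \eqref{introB} fails for every $p>p_S$ (Theorem \ref{sharp}). At $p=p_S$ we prove \eqref{introB} only for type I solutions, and we do not decide whether other blow-up occurs there.

We now describe the method and its sources. The type I bound comes from a rescaling argument in which the dissipation forces the limit to be stationary, as in \cite{GK87,Q}. For positive solutions one then invokes an elliptic Liouville theorem. We use instead the bound on $\J$ inherited by the limit, which is insensitive to the sign. The classification follows the plan of Merle and Zaag: linearize at $t=-\infty$, and exclude the nonconstant modes by moving the center. Two of their tools, the differential equations for the modes and a blow-up criterion, do not carry over directly to an equation with memory. We recover the first by factorizing a Volterra kernel, and we replace the second by compactness. The use of Gaussian $L^q$ smoothing goes back to Herrero and Vel\'azquez \cite{HV}, and Lemma \ref{eps} is modeled on \cite{GK89}. Our counterexamples are threshold solutions, whose local counterparts were studied through the monotonicity formula by Chou, Du and Zheng \cite{CDZ}.

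\medskip
\textbf{Organization of the article.} Section \ref{s2} introduces weak solutions and similarity variables. Section \ref{s3} proves the monotonicity formula, and Section \ref{s4} derives compactness and the type I bound from it. Ancient solutions are classified in Section \ref{s5}, and blow-up is described in Section \ref{s6}. Section \ref{s7} contains the counterexamples. Two lemmas are proved in the Appendix. All constants may depend on $d,s,p$.

\section{The fractional heat operator and similarity variables}\label{s2}

\subsection{The fractional heat operator.}
We write $M(t):=\|u\|_{L^\infty(\R^d\times(-\infty,t))}$, with the convention $M(-\infty):=0$.

\begin{Definition}
Let $-\infty\le T_0<T<\infty$. A measurable function $u:\R^d\times(-\infty,T)\to\R$ is a \emph{solution in $(T_0,T)$} if $M(t)<\infty$ for all $t<T$ and
\[
\iint u\,(-\partial_t-\Delta)^s\varphi=\iint f(u)\varphi\qquad\text{for all }\varphi\in C_c^\infty(\R^d\times(T_0,T)).
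\]
It is \emph{ancient} if $T_0=-\infty$, and it \emph{blows up at $T$} if it is unbounded.
\end{Definition}

Here $(-\partial_t-\Delta)^s$ is the formal adjoint. The function $(-\partial_t-\Delta)^s\varphi$ lies in $L^1(\R^{d+1})$ and vanishes at all times later than the support of $\varphi$. By Fubini's theorem, the solutions of \cite{B} are solutions in this sense. Let
\[
\omega_s(r):=\frac{r^{s-1}}{\Gamma(s)},\qquad \pi_\ell(r):=\frac{\sin\pi s}{\pi}\,\frac{\ell^s}{r(r-\ell)^s}\quad(r>\ell).
\]
The second function is a probability density on $(\ell,\infty)$. We need the following representation formula (compare \cite{FdP}).

\begin{Lemma}\label{rep}
A solution in $(T_0,T)$ has a representative that is continuous for $T_0<t<T$. For such $t$ and every finite $\ell\in(0,t-T_0]$,
\begin{equation}\label{R}
u(x,t)=\int_0^\ell\omega_s(r)S_rf(u)(x,t)\,dr+\int_\ell^\infty\pi_\ell(r)S_ru(x,t)\,dr.
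\end{equation}
If $T'<T$, then on $\R^d\times(T_0+\ell,T']$ the solution has a modulus of continuity depending only on $\ell$ and on a bound for $M(T')$.
\end{Lemma}

\begin{proof}
First let $u$ be any smooth function that is bounded together with its derivatives. Fix $(x,t)$, and put $t_1=t-\ell$ and $\phi(\sigma)=(e^{(t-\sigma)\Delta}u(\cdot,\sigma))(x)$. Then $e^{(t-\sigma)\Delta}[(\partial_t-\Delta)^su(\cdot,\sigma)](x)$ is the Marchaud derivative of $\phi$. For $\sigma>t_1$ it equals
\[
\frac d{d\sigma}\int_{t_1}^\sigma\omega_{1-s}(\sigma-\sigma')\phi(\sigma')\,d\sigma'-\frac1{|\Gamma(-s)|}\int_{-\infty}^{t_1}\frac{\phi(\sigma')\,d\sigma'}{(\sigma-\sigma')^{1+s}}.
\]
Multiply by $\omega_s(t-\sigma)$ and integrate over $(t_1,t)$. Since $\omega_s*\omega_{1-s}=1$ and
\begin{equation}\label{betaint}
\int_{t_1}^t\frac{(t-\sigma)^{s-1}}{(\sigma-\sigma')^{1+s}}\,d\sigma=\frac{\ell^s}{s(t-\sigma')(t_1-\sigma')^s},
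\end{equation}
we get \eqref{R} with $(\partial_t-\Delta)^su$ in place of $f(u)$.

Applying this to space-time mollifications of a solution gives \eqref{R} almost everywhere in $\{t>T_0+\ell\}$. The right side is a sum of convolutions of bounded functions with fixed $L^1(\R^{d+1})$ kernels supported in positive times. This proves the continuity statements. The case $\ell=t-T_0$ follows by a limit.
\end{proof}

\subsection{The extension and similarity variables.}
The extension of $u$ is
\begin{equation}\label{ext}
U(x_0,\cdot):=\frac{x_0^{2s}}{4^s\Gamma(s)}\int_0^\infty e^{-x_0^2/4r}S_ru\,\frac{dr}{r^{1+s}}.
\end{equation}
The kernel has mass one, so $|U(\cdot,t)|\le M(t)$. For $T_0<t<T$ the function $U$ is continuous up to $x_0=0$, with boundary value $u$. For $x_0>0$ it is smooth and $x_0^a\partial_tU=\nabla\cdot(x_0^a\nabla U)$.

If $u$ is smooth with bounded derivatives, differentiation of \eqref{ext} shows that $\partial_tU$, $\nabla_xU$, $x_0\partial_{x_0}U$ and $x_0^a\partial_{x_0}U$ are bounded, and that
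\begin{equation}\label{DN}
-\lim_{x_0\to0^+}x_0^a\partial_{x_0}U=\eta_s(\partial_t-\Delta)^su,
\end{equation}
see \cite{NS,ST}.

Given a center $(\xi,\theta)$, set
\[
Y=(y_0,y)=\frac{(x_0,x-\xi)}{\sqrt{\theta-t}},\quad \tau=-\log(\theta-t),\quad W(Y,\tau)=(\theta-t)^\beta U(X,t),\quad w=W|_{y_0=0}.
\]
We use the probability measure $d\rho=(4\pi)^{-d/2}e^{-|y|^2/4}dy$ and the finite measure $d\nu=\eta_s^{-1}y_0^ae^{-y_0^2/4}dy_0\,d\rho$. The norm of $L^2(\nu)$ is denoted by $\|\cdot\|$, and that of $L^q(\rho)$ by $\|\cdot\|_q$. Then
\[
\J_{\xi,\theta}(t)=E(\tau):=\frac12B(W,W)-\frac{\|w\|_{p+1}^{p+1}}{p+1},\qquad B(W,\Phi):=\int(\nabla W\cdot\nabla\Phi+\beta W\Phi)\,d\nu.
\]

The \emph{rescaling of $u$ about $(\bar x,\bar t)$ with factor $\lambda$} is $\tilde u(x,t)=\lambda^{2\beta}u(\bar x+\lambda x,\bar t+\lambda^2t)$. It is again a solution, and
\[
\J_{\xi,\theta}[\tilde u](t)=\J_{\bar x+\lambda\xi,\,\bar t+\lambda^2\theta}[u](\bar t+\lambda^2t).
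\]

\section{The monotonicity formula}\label{s3}

Let $V$ be the weighted Sobolev space with norm $B(\Phi,\Phi)^{1/2}$, so that $V\subset L^2(\nu)\subset V'$. Since $|a|<1$, smooth functions with compact support in the closed half space are dense in $V$. By the Cauchy--Schwarz inequality,
\[
|\Phi(0,y)|^2\le2|\Phi(y_0,y)|^2+\frac{y_0^{2s}}s\int_0^{y_0}r^a|\partial_{y_0}\Phi(r,y)|^2\,dr.
\]
Averaging over small $y_0$ gives, for every $\varepsilon>0$,
\begin{equation}\label{trace}
\|\tr\Phi\|_2^2\le\varepsilon B(\Phi,\Phi)+C_\varepsilon\|\Phi\|^2.
\end{equation}

\begin{theorem}\label{mono}
Let $p>1$, let $u$ be a solution in $(T_0,T)$, and let $(\xi,\theta)$ be any center. On $(T_0,\min\{T,\theta\})$ the integrals in \eqref{J} and \eqref{DJ} are finite, $\J_{\xi,\theta}$ is of class $C^1$, and \eqref{DJ} holds. If $\theta\le T$, then also
\begin{equation}\label{lower}
\J_{\xi,\theta}(t)=E(\tau)\ge\frac s{2(p+1)}\|W(\tau)\|^2\ge0.
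\end{equation}
\end{theorem}

\begin{proof}
We work on compact intervals of $\tau$, on which $W$ is bounded. Let $W_n$ correspond to a sequence of space-time mollifications of $u$. By \eqref{DN} and an integration by parts,
\[
\langle\partial_\tau W_n,\Phi\rangle+B(W_n,\Phi)=\int f_n\tr\Phi\,d\rho\qquad(\Phi\in V),
\]
where $f_n\to f(w)$ and $W_n\to W$ pointwise and boundedly. Test the difference of two of these equations with $W_n-W_m$ and use \eqref{trace}. This shows that $(W_n)$ is Cauchy in $L^2_{loc}(V)$. Hence $W\in L^2_{loc}(V)\cap H^1_{loc}(V')$, $\tr W=w$, and
\begin{equation}\label{weak}
\langle\partial_\tau W,\Phi\rangle+B(W,\Phi)=\int f(w)\tr\Phi\,d\rho\qquad(\Phi\in V).
\end{equation}

Let $D=(W(\cdot+h)-W)/h$. Since $f$ is locally Lipschitz, \eqref{weak} and \eqref{trace} give
\[
\frac d{d\tau}\|D\|^2+\|D\|_V^2\le C\|D\|^2.
\]
For a cutoff $0\le\chi(\tau)\le1$ it follows that
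\[
\int\chi^2\|D\|_V^2\le C\int\chi\|D\|^2\le C\Big(\int\chi^2\|D\|_V^2\Big)^{1/2}\Big(\int_{\operatorname{supp}\chi}\|D\|_{V'}^2\Big)^{1/2}.
\]
The last factor is bounded as $h\to0$. Thus $W\in H^1_{loc}(V)$, and therefore $w,f(w)\in H^1_{loc}(L^2(\rho))$. Differentiating \eqref{weak}, we find $\partial_\tau W\in L^2_{loc}(V)\cap H^1_{loc}(V')\subset C(L^2(\nu))$. We may now take $\Phi=\partial_\tau W$, and obtain $E'=-\|\partial_\tau W\|^2$. This is \eqref{DJ}.

For fixed $t$, the integrals in \eqref{J} are thus finite for all $\theta>t$. By dominated convergence, comparing with a larger value of $\theta$, \emph{they depend continuously on the center}.

Taking $\Phi=W$ in \eqref{weak} gives
\begin{equation}\label{mass}
\frac12\frac d{d\tau}\|W\|^2=-2E+\frac{p-1}{p+1}\|w\|_{p+1}^{p+1}=-(p+1)E+\frac{p-1}2B(W,W).
\end{equation}
Put $\Psi=s\|W\|^2-2(p+1)E$. Since $(p-1)\beta=s$, we have $(\|W\|^2)'\ge\Psi$, and so $\Psi'\ge s\Psi$. Suppose $\theta<T$. If $\Psi$ were positive at some time, then $\|W\|\to\infty$ as $\tau\to\infty$, contrary to $|W|\le e^{-\beta\tau}M(\theta)$. This proves \eqref{lower} for $\theta<T$. The case $\theta=T$ follows by continuity in the center.
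\end{proof}

Integrating \eqref{mass} and using the theorem, we can compare $E$ with a quantity free of derivatives:
\begin{equation}\label{compare}
2hE(\tau+h)\le I_h(\tau):=\|W(\tau)\|^2+\int_\tau^{\tau+h}\|w\|_{p+1}^{p+1}\,d\sigma\le C(1+h)E(\tau).
\end{equation}
The first inequality holds for every center, and the second for $\theta\le T$.

\section{Convergence lemmas and the type I bound}\label{s4}

\subsection{Convergence lemmas.}

\begin{Lemma}\label{comp}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Let $u_n$ be uniformly bounded solutions in $(T_0,T)$, with $u_n\to u$ almost everywhere in $\{t<T\}$. Then $u$ is a solution and $U_n\to U$ pointwise. Moreover $\J_{\xi_n,\theta}[u_n](t)\to\J_{\xi,\theta}[u](t)$ whenever $\xi_n\to\xi$ and $T_0<t<\min\{T,\theta\}$.
\item Let $u_n$ be solutions in $(T_{0,n},0)$, with $T_{0,n}\to-\infty$ and $\sup_nM_n(t)<\infty$ for each $t<0$. Then a subsequence converges locally uniformly in $\{t<0\}$ to an ancient solution, and \textup{(a)} applies on every compact interval of negative times.
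\end{enumerate}
\end{Lemma}

\begin{proof}
The first two claims of (a) follow from dominated convergence. By the first equality in \eqref{mass}, so does the convergence of $\int_{\tau_1}^{\tau_2}E_n$ for all $\tau_1<\tau_2$. The functions $E_n$ are monotone and $E$ is continuous, so $E_n\to E$ pointwise. Part (b) follows from Lemma \ref{rep} and the Arzel\`a--Ascoli theorem.
\end{proof}

Suppose that $T_0<t'<T$ and $M(t')>2M(T_0)$. Choose $(\bar x,\bar t)$ with $T_0<\bar t\le t'$ and $|u(\bar x,\bar t)|\ge M(t')/2$. We call the rescaling about $(\bar x,\bar t)$ with factor $M(t')^{-1/(2\beta)}$ a \emph{normalization of $u$ at $t'$}. It is bounded by $1$ for $t\le0$ and has modulus at least $1/2$ at the origin. The modulus of continuity in Lemma \ref{rep} is valid up to $t=0$. Hence \emph{a limit of normalizations, in the sense of Lemma \ref{comp}(b), is not identically zero}.

\begin{Lemma}\label{flat}
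Let $u=\pm\kappa(T_*-t)^{-\beta}$ with $T_*\ge0$, and let $E_\kappa:=\frac{p-1}{2(p+1)}\kappa^{p+1}$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item We have $\J_{\xi,0}(t)\to E_\kappa$ as $t\to-\infty$. If $T_*=0$ then $\J_{\xi,0}\equiv E_\kappa$, and if $T_*>0$ then $\J_{\xi,0}<E_\kappa$.
\item For each $t<0$, $\J_{0,\theta}(t)\to-\infty$ as $\theta\to\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $T_*=0$, then $W$ is independent of $\tau$ and \eqref{mass} gives $E=E_\kappa$. If $T_*>0$, then $w$ is strictly monotone in $\tau$, so $E$ is strictly decreasing. Its limit at $-\infty$ is $E_\kappa$ by rescaling and Lemma \ref{comp}.

For (b) we may assume $T_*=0$ and $u>0$. By scaling, $\J_{0,\theta}(-\theta)$ does not depend on $\theta>0$. The extension is independent of $x$, and $\partial_tU>0$. Restricting the integral in \eqref{DJ} to $1<x_0<2$, we see that for large $\theta$ the function $\J_{0,\theta}$ drops by at least $c\,\theta^{2\beta+s}$ on $(t-1,t)$.
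\end{proof}

\subsection{The type I bound.}

\begin{Proposition}\label{typeI}
Let $p<p_S$ and let $u$ be a solution in $(T_0,T)$. Suppose that $\J_{\xi,\theta}(t)\le\Lambda$ for all $\xi\in\R^d$ and $T_0<t<\theta\le T$. Then
\[
M(t)\le C(\Lambda)\big(M(T_0)+(T-t)^{-\beta}\big)\qquad\text{for }T_0<t<T.
\]
\end{Proposition}

\begin{proof}
Otherwise, for each $n\ge3$, the estimate with constant $n$ fails for some solution at some time. Let $u_n$ be a normalization at that time. It is a solution in an interval $(T_{0,n},T_n)$, with $T_n\ge n^{1/\beta}$ and $M_n(T_{0,n})\le1/n$. If $T_{0,n}$ is finite, then \eqref{R} gives
\[
\|u_n(t)\|_\infty\le\frac1n+\int_{T_{0,n}}^t\omega_s(t-\sigma)\|u_n(\sigma)\|_\infty\,d\sigma\qquad(T_{0,n}<t\le0).
\]
As $|u_n(0,0)|\ge1/2$, the singular Gronwall inequality forces $T_{0,n}\to-\infty$. So a subsequence converges to an ancient solution $u\not\equiv0$ in $(-\infty,0)$ with $\J_{0,0}[u]\le\Lambda$.

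We have $0\le\J_{0,T_n}[u_n]\le\Lambda$. Moreover $\cG_{0,T_n}\to\infty$ locally uniformly, because $\gamma>0$. Therefore \eqref{DJ} yields
\[
\partial_tU_n-\frac{X\cdot\nabla U_n+2\beta U_n}{2(T_n-t)}\to0\qquad\text{in }L^2_{loc}(\R^{d+1}_+\times(-\infty,0)).
\]
The second term tends to zero in distributions, since $|U_n|\le1$. Hence $u$ is independent of $t$. For the center $(0,0)$ we then have
\[
\|w(\tau)\|_{p+1}^{p+1}=(4\pi)^{-d/2}|t|^\gamma\int|u(x)|^{p+1}e^{-|x|^2/4|t|}\,dx\to\infty\qquad\text{as }t\to-\infty.
\]
This contradicts \eqref{compare} and the bound $\J_{0,0}[u]\le\Lambda$.
\end{proof}

\section{Ancient solutions}\label{s5}

\subsection{An integral equation in similarity variables.}
Let $\cS_L$ be the set of solutions in $(-\infty,0)$ with $|u|\le L(-t)^{-\beta}$. We use the center $(0,0)$ and identify $u$ with $w$, so that $|w|,|W|\le L$. By Lemma \ref{comp}, $\cS_L$ is compact for locally uniform convergence. It is invariant under the maps
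\begin{equation}\label{sym}
w\mapsto w(y+\zeta e^{\tau/2},\tau+\sigma),\qquad\zeta\in\R^d,\ \sigma\in\R,
\end{equation}
which correspond to translations and rescalings of $u$.

Let $A=-\Delta+\frac12y\cdot\nabla$. This operator is self-adjoint in $L^2(\rho)$, and the Hermite polynomials of degree $i$ form its eigenspace for the eigenvalue $i/2$. For $j\in L^1(0,\infty)$, let $\hat j$ be the Laplace transform of $j$, and write
\[
(j\star z)(\tau):=\int_0^\infty j(r)e^{-rA}z(\tau-r)\,dr.
\]
Note that $j_1\star(j_2\star z)=(j_1*j_2)\star z$. Let $\ell\to\infty$ in \eqref{R} and write the earlier time as $te^r$. By Mehler's formula, every $w\in\cS_L$ satisfies
\begin{equation}\label{IE}
w=k\star f(w),\qquad k(r)=\frac{e^{-\beta r}(1-e^{-r})^{s-1}}{\Gamma(s)},\qquad\hat k(\lambda)=\frac{\Gamma(\lambda+\beta)}{\Gamma(\lambda+\beta+s)}.
\end{equation}
Put $\mu:=f'(\kappa)$. Then $\hat k(0)=\kappa^{1-p}$ and $\mu\hat k(1)=p\beta/(\beta+s)=1$. In particular $\mu\hat k(\lambda)<1$ for $\lambda>1$.

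The next two lemmas are proved in the Appendix. For $p\le p_S$, the first is \cite[Theorem 1.1]{SWWY}.

\begin{Lemma}\label{stat}
Assume $p\le p_S$ or $L\le\kappa$. If $w\in\cS_L$ is independent of $\tau$, then $w\in\{0,\kappa,-\kappa\}$.
\end{Lemma}

\begin{Lemma}\label{kernel}
Let $k_1(r)=\mu\int_r^\infty e^{r-r'}k(r')\,dr'$. There are $b>0$ and $k_2\in L^1(0,\infty)$ such that $k=bk_1+k_2-\mu\,k_2*k$.
\end{Lemma}

We also need a smoothing estimate.

\begin{Lemma}\label{hyper}
Let $z\ge0$ be bounded and continuous on $\R^d\times(-\infty,\tau_0]$, with $z\le C_1\,k\star z$. There are $\delta,C>0$, depending only on $C_1$, such that
\[
\sup_{\sigma\le\tau}\|z(\sigma)\|_6\le C\sup_{\sigma\le\tau-\delta}\|z(\sigma)\|_2\qquad(\tau\le\tau_0).
\]
In particular, if $z$ vanishes for all sufficiently negative $\tau$, then $z\equiv0$.
\end{Lemma}

\begin{proof}
Nelson's theorem \cite{N} states that $e^{-rA}$ is a contraction from $L^q(\rho)$ to $L^{q'}(\rho)$ if $q>1$ and $q'-1\le e^r(q-1)$. Choose $\delta$ with $C_1\int_0^\delta k\le1/2$, and let $q'-1=e^\delta(q-1)$. Splitting the integral at $r=\delta$ gives
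\[
\sup_{\sigma\le\tau}\|z\|_{q'}\le\tfrac12\sup_{\sigma\le\tau}\|z\|_{q'}+C_1\hat k(0)\sup_{\sigma\le\tau-\delta}\|z\|_q.
\]
Absorb the first term, and iterate finitely many times starting from $q=2$.
\end{proof}

\subsection{Solutions close to $\kappa$.}
For $w\in\cS_L$ define
\[
v=w-\kappa,\qquad g=f(w)-f(\kappa)-\mu v,\qquad N(\tau)=\sup_{\sigma\le\tau}\|v(\sigma)\|_2.
\]
Let $c_*=f''(\kappa)/2>0$. Since $v$ is bounded and $f$ is smooth near $\kappa$,
\begin{equation}\label{taylor}
|g|\le Cv^2,\qquad|g-c_*v^2|\le C|v|^3.
\end{equation}
Let $\Pi$ be the orthogonal projection of $L^2(\rho)$ onto the polynomials of degree at most two. The following proposition removes the memory, up to quadratic errors.

\begin{Proposition}\label{ode}
For each $w\in\cS_L$ there is a $C^1$ curve $P(\tau)$ in the range of $\Pi$ such that, for all $\tau\in\R$,
\[
P'=(1-A)P+b\,\Pi g,\qquad\|v\|_6\le CN,\qquad\|g\|_2+\|v-P\|_2\le CN^2.
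\]
The constant $C$ depends only on $L$.
\end{Proposition}

\begin{proof}
Let $h=\mu v+g$, so that $v=k\star h$ and $g=h-\mu k\star h$. Lemma \ref{hyper}, applied to $|v|$, gives $\|v\|_6\le CN$. Hence $\|g\|_2\le CN^2$.

Define $P=b\,k_1\star\Pi h$. Since $k_1(0)=1$ and $k_1'=k_1-\mu k$,
\[
P'+AP=b\,\Pi(h+k_1\star h-\mu k\star h)=P+b\,\Pi g.
\]
By Lemma \ref{kernel}, $\Pi v-P=k_2\star\Pi g$, which has norm at most $CN^2$. Finally, $e^{-rA}(1-\Pi)$ has norm $e^{-3r/2}$ on $L^2(\rho)$, so
\[
\sup_{\sigma\le\tau}\|(1-\Pi)v\|_2\le\mu\hat k(3/2)\sup_{\sigma\le\tau}\|(1-\Pi)v\|_2+CN(\tau)^2.
\]
Since $\mu\hat k(3/2)<1$, the result follows.
\end{proof}

\begin{Lemma}\label{unique}
Let $w\in\cS_L$ and $c\in\R$ satisfy $\|v(\tau)-ce^\tau\|_2=O(e^{4\tau/3})$ as $\tau\to-\infty$. Then $c\le0$, and $u=\kappa(T_*-t)^{-\beta}$ with $T_*=-c/(\beta\kappa)$.
\end{Lemma}

\begin{proof}
The function $\tilde w=\kappa(1+T_*e^\tau)^{-\beta}=\kappa+ce^\tau+O(e^{2\tau})$ solves \eqref{IE} as long as $1+T_*e^\tau>0$. Let $z=|w-\tilde w|$. For very negative $\tau_0$, the number $D=\sup_{\tau\le\tau_0}e^{-4\tau/3}\|z(\tau)\|_2$ is finite.

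For $\tau\le\tau_0$, Lemma \ref{hyper} gives $\|z\|_4\le CDe^{4\tau/3}$ and $\|v\|_4\le Ce^\tau$, with $C$ independent of $\tau_0$. Also
\[
|f(w)-f(\tilde w)|\le(\mu+C|v|+C|\tilde w-\kappa|)\,z.
\]
By \eqref{IE} and H\"older's inequality, $D\le(\mu+Ce^{\tau_0})\hat k(4/3)D$. Thus $D=0$ if $\tau_0$ is sufficiently negative. By Lemma \ref{hyper}, $w=\tilde w$ wherever $\tilde w$ is defined. Since $w$ is bounded, $T_*\ge0$.
\end{proof}

The next lemma takes the place of a blow-up criterion.

\begin{Lemma}\label{sign}
Let $w\in\cS_L$. Suppose that $0<N(\sigma_n)\to0$ and $P(\sigma_n)/N(\sigma_n)\to P_\infty$. Then
\[
\int P_\infty(y+\zeta)\,d\rho(y)\le0\qquad\text{for every }\zeta\in\R^d.
\]
\end{Lemma}

\begin{proof}
Fix $\zeta$ and call the integral $c$. Let $\tau_n=\log N(\sigma_n)\to-\infty$, and
\[
w_n(y,\tau)=w\big(y+\zeta e^{(\tau-\tau_n)/2},\,\tau-\tau_n+\sigma_n\big).
\]
By \eqref{sym}, $w_n\in\cS_L$. Let $v_n,N_n,P_n$ be the associated objects. The Cauchy--Schwarz inequality gives $\|\phi(\cdot+\zeta')\|_q\le C_\zeta\|\phi\|_{2q}$ for $|\zeta'|\le|\zeta|$ and $q=1,2$. Combining this with Proposition \ref{ode}, for $w$ and for $w_n$, we find $C_1$ such that
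\[
N_n(\tau_n)+\|P_n(\tau_n)\|_2\le C_1e^{\tau_n},\qquad e^{-\tau_n}\int P_n(\tau_n)\,d\rho\to c.
\]
For $\tau\ge\tau_n$, Duhamel's formula gives
\begin{equation}\label{duh}
\big\|v_n(\tau)-e^{(\tau-\tau_n)(1-A)}P_n(\tau_n)\big\|_2\le CN_n(\tau)^2+C\int_{\tau_n}^\tau e^{\tau-\sigma}N_n(\sigma)^2\,d\sigma.
\end{equation}
Suppose $N_n(\sigma)\le2C_1e^\sigma$ on $[\tau_n,\tau]$. Then the right side is at most $C_2e^{2\tau}$, and so $N_n(\tau)\le C_1e^\tau+C_2e^{2\tau}$. Since $N_n$ is continuous, these bounds hold up to the time $\tau_*$ given by $C_2e^{\tau_*}=C_1/2$, which does not depend on $n$.

For fixed $\tau$ we have $e^{(\tau-\tau_n)(1-A)}P_n(\tau_n)\to ce^\tau$, because $e^{-rA}$ converges in norm to the projection onto the constants. Hence a subsequential limit $w_\infty\in\cS_L$ of $(w_n)$ satisfies $\|w_\infty-\kappa-ce^\tau\|_2\le C_2e^{2\tau}$ for $\tau\le\tau_*$. Lemma \ref{unique} gives $c\le0$.
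\end{proof}

\subsection{Classification.}

\begin{theorem}\label{MZ}
Let $u$ be a solution in $(-\infty,0)$ with $|u|\le L(-t)^{-\beta}$. If $p\le p_S$, then $u\equiv0$ or $u=\pm\kappa(T_*-t)^{-\beta}$ for some $T_*\ge0$. The same holds for every $p>1$ if $L\le\kappa$.
\end{theorem}

\begin{proof}
\emph{Step 1: the limit at $-\infty$.} By \eqref{compare}, $E$ has a finite limit $E(-\infty)$. Any limit of $w(\cdot,\cdot+\sigma_n)$ with $\sigma_n\to-\infty$ has constant energy $E(-\infty)$. It is therefore independent of $\tau$, and equals $0$ or $\pm\kappa$ by Lemma \ref{stat}. Since $w(0,\cdot)$ is continuous, the limit does not depend on the sequence.

If the limit is $0$, then $E\le0$, and $u\equiv0$ by \eqref{lower}. Otherwise we may assume that it is $\kappa$, so that $N(\tau)\to0$ as $\tau\to-\infty$. If $N$ vanishes somewhere, then $w\equiv\kappa$ by Lemma \ref{hyper}. We therefore assume $N>0$.

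\emph{Step 2: a dichotomy.} Write $P=P^{(0)}+P^{(1)}+P^{(2)}$, where $AP^{(i)}=\frac i2P^{(i)}$. Set
\[
m_+=\|P^{(0)}+P^{(1)}\|_2,\qquad m(\tau)=\sup_{\sigma\le\tau}\|P(\sigma)\|_2.
\]
By Proposition \ref{ode}, $m/N\to1$ at $-\infty$. Moreover, there are $C_0$ and $\tau_0$ such that, for $\tau\le\tau_0$,
\[
m_+'\ge\tfrac12m_+-C_0m^2\ \text{ where }m_+>0,\qquad\|(P^{(2)})'\|_2\le C_0m^2,\qquad0<96C_0m\le1.
\]
We claim that, as $\tau\to-\infty$,
\begin{equation}\label{dich}
\text{either}\quad m_+=O(m^2)\quad\text{or}\quad m=O(e^{\tau/3}).
\end{equation}

Suppose that $m_+(\tau_1)>24C_0m(\tau_1)^2$ for some $\tau_1<\tau_0$. As long as $m_+\ge6C_0m^2$ after $\tau_1$, we have $m_+'\ge m_+/3$ and $\|(P^{(2)})'\|_2\le m_+'/2$. Consequently $m\le m(\tau_1)+2m_+$, and
\[
6C_0m^2\le12C_0m(\tau_1)^2+48C_0m_+^2<m_+.
\]
So these inequalities persist on $[\tau_1,\tau_0]$. If the first alternative in \eqref{dich} fails, we can let $\tau_1\to-\infty$. We obtain $m_+'\ge m_+/3$ and $m\le2m_+$ on $(-\infty,\tau_0]$, which gives the second alternative.

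\emph{Step 3: the first alternative is impossible.} Assume it holds. Let $\sigma_n$ be a maximum point of $\|P^{(2)}\|_2$ on $(-\infty,-n]$. Then $\|P^{(2)}(\sigma_n)\|_2/N(\sigma_n)\to1$. Along a subsequence, and after a rotation,
\[
\frac{P(\sigma_n)}{N(\sigma_n)}\to P_\infty=\sum_{i=1}^dq_i(y_i^2-2)\neq0.
\]
Lemma \ref{sign} says that $\sum q_i\zeta_i^2\le0$ for all $\zeta$. Thus every $q_i\le0$.

The functions $v(\sigma_n)/N(\sigma_n)$ converge to $P_\infty$ in $L^2(\rho)$ and are bounded in $L^6(\rho)$, so they converge in $L^4(\rho)$. By \eqref{taylor}, $g(\sigma_n)/N(\sigma_n)^2\to c_*P_\infty^2$ in $L^2(\rho)$. The choice of $\sigma_n$ now gives
\[
0\le\frac{(\|P^{(2)}\|_2^2)'(\sigma_n)}{2N(\sigma_n)^3}=\frac b{N(\sigma_n)^3}\int(gP^{(2)})(\sigma_n)\,d\rho\longrightarrow bc_*\int P_\infty^3\,d\rho=64\,bc_*\sum_iq_i^3<0,
\]
a contradiction.

\emph{Step 4: conclusion.} We now know that $N=O(e^{\tau/3})$. Hence $(P^{(i)})'=(1-\frac i2)P^{(i)}+O(e^{2\tau/3})$, and $P\to0$ at $-\infty$. Integration gives $P=e^{\tau/2}\,\mathbf q\cdot y+O(e^{2\tau/3})$ for some $\mathbf q\in\R^d$. If $\mathbf q\ne0$, then $P/N$ converges to a nonzero linear function, contrary to Lemma \ref{sign}.

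So $N=O(e^{2\tau/3})$, and the error in the differential equations improves to $O(e^{4\tau/3})$. A second integration gives $P=ce^\tau+O(e^{4\tau/3})$ for a constant $c$. Lemma \ref{unique} completes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{rigid}
Let $1<p<p_S$ and let $u$ be a solution in $(-\infty,T)$. Suppose that $\J_{\xi,\theta}(t)$ stays bounded as $t\to-\infty$ for one center with $\theta\le T$. Then $u\equiv0$ or $u=\pm\kappa(T_*-t)^{-\beta}$ for some $T_*\ge T$.

Consequently, for every ancient solution and every center with $\theta\le T$, the limit $\J_{\xi,\theta}(-\infty)$ equals $0$ if $u\equiv0$, equals $E_\kappa$ if $u$ is flat and nonzero, and equals $+\infty$ otherwise.
\end{theorem}

\begin{proof}
Let $\J_{\xi,\theta}\le\Lambda$. Take another center $(\xi',\theta')$ with $\theta'\le T$, and mark the associated quantities with a prime. As $t\to-\infty$, we have $\tau'-\tau\to0$, $d\tau'/d\tau\to1$, and $\cG_{\xi',\theta'}/\cG_{\xi,\theta}\to1$ uniformly in $|X|\le|t|^{3/4}$. Since $U$ is bounded for very negative times, the region $|X|>|t|^{3/4}$ contributes $o(1)$ to $\|W'\|^2$ and to $\|w'\|_{p+1}^{p+1}$. By \eqref{compare},
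\[
2E'(\tau'+1)\le I_1'(\tau')\le2I_2(\tau)+o(1)\le C\Lambda+o(1).
\]
By monotonicity, $\J_{\xi',\theta'}\le C\Lambda$ at all times, with $C$ independent of the center. Proposition \ref{typeI} gives $|u|\le L(T-t)^{-\beta}$, and Theorem \ref{MZ} applies after a translation in time. The last statement follows from Lemma \ref{flat}(a).
\end{proof}

For nonnegative solutions the hypothesis can be dropped, thanks to \cite{GOX}. This is the only place where we use that work.

\begin{Corollary}
If $d\ge2$ and $p<p_S$, every nonnegative ancient solution is flat.
\end{Corollary}

\begin{proof}
By \cite[Theorem 1.2 and Proposition 1.3]{GOX}, a bounded function $u\ge0$ on $\R^{d+1}$ that solves \eqref{eq} weakly in $\{t<T'\}$ satisfies $u\le C(d,s,p)(T'-t)^{-\beta}$ there. Apply this to $u\one_{t<T'}$, let $T'\uparrow T$, and use Theorem \ref{MZ}.
\end{proof}

\section{Blow-up}\label{s6}

We begin with a local regularity criterion.

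\begin{Lemma}\label{eps}
There is $\varepsilon>0$ with the following property. Let $u$ be a solution in $(-2,0)$ with $|u|\le L_1(1+(-t)^{-\beta})$ for $t<0$. If $|u|\le\varepsilon(-t)^{-\beta}$ in $B_2\times(-1,0)$, then $|u|\le C(L_1)$ in $B_{1/2}\times(-1,0)$.
\end{Lemma}

\begin{proof}
Let $m_R(t)=\sup_{B_R}|u(\cdot,t)|$ and $R<R'\le2$. Use \eqref{R} with $\ell=t+1$ and $x\in B_R$. The second integral is at most $2L_1$. In the first, $|f(u(\cdot,t-r))|\le Cr^{-\beta-s}$, so the complement of $B_{R'}$ contributes at most
\begin{equation}\label{tail}
C\int_0^\ell r^{-1-\beta}e^{-(R'-R)^2/8r}\,dr\le C(R'-R)^{-2\beta}.
\end{equation}
Therefore
\begin{equation}\label{loc}
m_R(t)\le C(R'-R)^{-2\beta}+\int_{-1}^t\omega_s(t-\sigma)m_{R'}(\sigma)^p\,d\sigma.
\end{equation}

Let $\vartheta=s/(2p)$, fix $t_1<0$, and put $Z(R)=\sup_{-1<t\le t_1}(-t)^\vartheta m_R(t)\le Z(2)<\infty$. We have $m_{R'}(\sigma)^p\le\varepsilon^{p-1}(-\sigma)^{-s-\vartheta}Z(R')$, and so
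\[
Z(R)\le C(R'-R)^{-2\beta}+\varepsilon^{p-1}\frac{\Gamma(\vartheta)}{\Gamma(\vartheta+s)}Z(R').
\]
Choose $\varepsilon$ so that the last coefficient is $4^{-\beta}/2$. Iterating along $R_i=2-2^{-i}$ gives $Z(1)\le C$, independently of $t_1$. Thus $m_1(\sigma)^p\le C(-\sigma)^{-s/2}$. Now \eqref{loc}, with $R=1/2$ and $R'=1$, proves the lemma.
\end{proof}

As usual, $\xi$ is a \emph{blow-up point} if $u$ is unbounded in every neighborhood of $(\xi,T)$.

\begin{theorem}\label{blow}
Let $1<p<p_S$, and let $u$ be a solution in $(0,T)$ that blows up at $T$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item We have $(T-t)^\beta\|u(\cdot,t)\|_\infty\to\kappa$ as $t\to T$.
\item If $\xi$ is a blow-up point, then for one choice of sign $(T-t)^\beta u(\xi+y\sqrt{T-t},t)\to\pm\kappa$ locally uniformly in $y$, and $u(x,t)\to\pm\infty$ as $(x,t)\to(\xi,T)$.
\item If $t_n\in(0,T)$, $|u(x_n,t_n)|\to\infty$ and $r_n^{2\beta}=\kappa/|u(x_n,t_n)|$, then
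\[
\frac{u(x_n+r_nx,\,t_n+r_n^2t)}{u(x_n,t_n)}\to(1-t)^{-\beta}\qquad\text{locally uniformly in }\R^d\times(-\infty,0].
\]
\end{enumerate}
Let $L:=\limsup_{t\to T}(T-t)^\beta\|u(\cdot,t)\|_\infty$. The same conclusions hold if $p=p_S$ and $L<\infty$, and for every $p>1$ if $L\le\kappa$.
\end{theorem}

\begin{proof}
\emph{Step 1: all limits are flat.} Apply the first inequality in \eqref{compare} on the time interval $[T/4,T/2]$. Together with monotonicity, it bounds $\J_{\xi,\theta}(t)$ uniformly for $\xi\in\R^d$ and $T/2<t<\theta\le T$. If $p<p_S$, Proposition \ref{typeI} then gives $L<\infty$. So in all cases $|u|\le L_1(1+(T-t)^{-\beta})$ for some $L_1$.

By a \emph{blow-up sequence} we mean a sequence of rescalings $u_n$ of $u$ about points $(x_n,T)$, with factors $\lambda_n\to0$. By Lemma \ref{comp}, it has a subsequence converging to some $u_\infty\in\cS_L$. By Theorem \ref{MZ}, $u_\infty$ is flat. In particular $|u_\infty(0,-1)|\le\kappa$. Since $x_n$ and $\lambda_n$ are arbitrary, $L\le\kappa$.

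\emph{Step 2: if $u_\infty$ is bounded, then $u_n\to u_\infty$ uniformly on bounded subsets of $\{t<0\}$.} Fix $R>3$. We claim that, for some $\delta\in(0,1)$ and all large $n$, we have $|u_n|\le\varepsilon(-t)^{-\beta}$ in $B_R\times(-\delta,0)$.

If not, along a subsequence this bound fails at points $(y_n,\sigma_n)\to(y,0)$. The rescalings of $u_n$ about $(y_n,0)$ with factors $\sqrt{-\sigma_n}$ form a blow-up sequence with a nonzero flat limit $\tilde u$. By monotonicity and Lemmas \ref{comp} and \ref{flat}(a),
\[
E_\kappa=\sup_{t<0}\J_{0,0}[\tilde u](t)\le\lim_n\J_{y_n,0}[u_n](-1)=\J_{y,0}[u_\infty](-1)<E_\kappa.
\]
This contradiction proves the claim.

By Lemma \ref{eps}, rescaled, $u_n$ is bounded in $B_{R-2}\times(-\infty,0)$ uniformly for large $n$. Now use \eqref{R} for $|x|\le R-3$ and $-R<t<0$. By this bound and the integral in \eqref{tail}, the first term of \eqref{R} tends to zero with $\ell$, uniformly in $x$, $t$ and large $n$. The same is true for $u_\infty$. For fixed $\ell$, the second term converges uniformly to the corresponding term for $u_\infty$, by dominated convergence. This proves Step 2.

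\emph{Step 3: if $|u(x_n,t_n)|\to\infty$, then}
\begin{equation}\label{sing}
\liminf_n\J_{x_n,T}(t)\ge E_\kappa\qquad\text{for every }t\in(0,T).
\end{equation}
Otherwise $\J_{x_n,T}(t)\le E_\kappa-\delta$ along a subsequence, for some $t$ and some $\delta>0$. Note that $t_n\to T$. Choose $\lambda_n\to0$ with $\lambda_n^2\ge T-t_n$ and $\lambda_n^{2\beta}|u(x_n,t_n)|\to\infty$. A limit of the corresponding blow-up sequence has $\J_{0,0}\le E_\kappa-\delta$, so it is zero by Lemma \ref{flat}(a). Step 2 then gives $\lambda_n^{2\beta}u(x_n,t_n)\to0$ along a subsequence, a contradiction.

\emph{Step 4: proof of \textup{(i)} and of the first half of \textup{(ii)}.} Let $t_n'\to T$. Since $u$ is unbounded, Step 3 provides points $x_n'$ with $\J_{x_n',T}(t_n')\ge E_\kappa-1/n$. Rescale about $(x_n',T)$ with factor $\sqrt{T-t_n'}$. Every limit has $\J_{0,0}(-1)\ge E_\kappa$, and so equals $\pm\kappa(-t)^{-\beta}$. Together with $L\le\kappa$, this proves (i).

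If $\xi$ is a blow-up point, Step 3 and continuity in the center give $\J_{\xi,T}\ge E_\kappa$. So we may take $x_n'=\xi$. The sign does not depend on the sequence, because $u(\xi,\cdot)$ is continuous.

\emph{Step 5: proof of \textup{(iii)} and of the rest of \textup{(ii)}.} Let $t_n\to T$, and let $(x_n)$ be any sequence satisfying \eqref{sing}. Let $t_n'$ be the largest $t\le t_n$ with $\J_{x_n,T}(t)\ge E_\kappa/2$. By \eqref{sing}, it exists for large $n$, and $t_n'\to T$. Rescale about $(x_n,T)$ with factor $\lambda_n=\sqrt{T-t_n'}$, and put $\sigma_n=(t_n-T)/\lambda_n^2\in[-1,0)$.

Along a subsequence, $\sigma_n\to\sigma$ and $u_n\to u_\infty$. Since $\J_{0,0}[u_\infty](-1)\ge E_\kappa/2$, we have $u_\infty=\pm\kappa(T_*-t)^{-\beta}$. We may also assume that either $\sigma_n=-1$ for all $n$, or $\J_{x_n,T}(t_n')=E_\kappa/2$ for all $n$. In the second case $T_*>0$, and Step 2 applies. In both cases $\sigma<T_*$, and $u_n-u_\infty\to0$ uniformly for bounded $(x,t)$ with $t\le\sigma_n$. Hence
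\[
\lambda_n^{2\beta}|u(x_n,t_n)|\to\kappa(T_*-\sigma)^{-\beta},\qquad r_n^2/\lambda_n^2\to T_*-\sigma.
\]
This gives the limit in (iii), and also $|u(x_n,t_n)|\to\infty$. The argument applies to every subsequence, so both statements hold for the whole sequence. By Step 3, this proves (iii).

Finally, if $\xi$ is a blow-up point, every sequence $x_n\to\xi$ satisfies \eqref{sing}. So $|u|\to\infty$ at $(\xi,T)$, and the sign is constant nearby by continuity.
\end{proof}

\section{Sharpness of the range}\label{s7}

\begin{theorem}\label{sharp}
Let $d>2s$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For every $p\ge p_S$ there is a bounded solution $u\ge0$ in $(-\infty,0)$ that is not flat and has bounded $\J_{0,0}$.
\item For every $p>p_S$ there is a solution $u\ge0$ in some interval $(0,T)$ such that
\[
\limsup_{t\to T}(T-t)^\beta\|u(\cdot,t)\|_\infty>\kappa.
\]
\end{enumerate}
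\end{theorem}

\begin{proof}
For $p=p_S$, take the well-known stationary solution $u=c(1+|x|^2)^{-(d-2s)/2}$. Since $\gamma=0$, we have $\|w\|_{p+1}^{p+1}\le\int u^{p+1}dx<\infty$. Also $u\le C|x|^{-2\beta}$, so $|W|\le C|Y|^{-2\beta}$ by the homogeneity of \eqref{ext}. This function lies in $L^2(\nu)$, because $4\beta=d-2s$. By \eqref{compare}, $\J_{0,0}$ is bounded. From now on $p>p_S$, that is, $\gamma<0$.

\emph{Step 1: a family of solutions.} For $\alpha\ge0$, prescribe $u_\alpha=\alpha\one_{B_1\times(-1,0)}$ for $t\le0$. For $t>0$, solve the Volterra equation \eqref{R} with $\ell=t$. The contraction principle gives a maximal solution $u_\alpha\ge0$ on $(0,T(\alpha))$, which is unbounded if $T(\alpha)<\infty$. By Gronwall's inequality, $T(\cdot)$ is lower semicontinuous, and $u_{\alpha'}\to u_\alpha$ uniformly in $\{t\le T'\}$ when $\alpha'\to\alpha$ and $T'<T(\alpha)$.

These functions are weak solutions. Indeed, for $t>0$ let
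\[
q=-(\partial_t-\Delta)^s(u_\alpha\one_{t<0})=\frac1{|\Gamma(-s)|}\int_t^\infty S_ru_\alpha\,\frac{dr}{r^{1+s}}=O(t^{-s}).
\]
By \eqref{betaint}, the Volterra equation reads $u_\alpha\one_{t>0}=\int_0^\infty\omega_s(r)S_r[(f(u_\alpha)+q)\one_{t>0}]\,dr$. The right side is a convolution with the fundamental solution of $(\partial_t-\Delta)^s$, so \eqref{eq} follows.

If $T(\alpha)>1$, Jensen's inequality shows that $\phi(t)=(e^{(2-t)\Delta}u_\alpha(\cdot,t))(0)$ satisfies $\phi(t)\ge c\alpha+c\int_0^t\phi^p$ on $(0,1)$. This is impossible for large $\alpha$. Fix $\alpha_1$ with $T(\alpha_1)<\infty$.

\emph{Step 2: the finite values of $T(\alpha)$, for $\alpha\le\alpha_1$, are bounded.} Run the contraction in $L^2\cap L^\infty(\R^d)$. We find $t_1>0$ such that $T(\alpha)>2t_1$ and $u_\alpha(\cdot,t)$ is bounded in this space, uniformly for $t\le t_1$ and $\alpha\le\alpha_1$. Since $u_\alpha=0$ for $t<-1$, formula \eqref{ext} gives $\|U_\alpha(x_0,\cdot,t)\|_{L^2(\R^d)}\le Ce^{-cx_0^2}$ for $t\le t_1$.

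Let $\theta\ge2t_1$, and use \eqref{compare} on the time interval $[t_1/2,t_1]$. There $h$ is comparable to $1/\theta$, and $I_h\le C\theta^{\gamma-1}$. Thus
\begin{equation}\label{decay}
\J_{\xi,\theta}[u_\alpha](t)\le C\theta^\gamma\qquad\text{for }\xi\in\R^d,\quad t_1\le t<\min\{\theta,T(\alpha)\}.
\end{equation}
Suppose that $T(\alpha_n)$ is finite and tends to infinity. Normalize $u_{\alpha_n}$ at a time $t_n'$ with $M_n(t_n')>n+2M_n(T(\alpha_n)/2)$. The base points then have $\bar t_n\ge T(\alpha_n)/2$. A limit of these normalizations is nonzero, and it has $\J_{0,0}\le0$ by \eqref{decay}. This contradicts \eqref{lower}.

\emph{Step 3: the threshold solution.} By Step 2 and lower semicontinuity, the set $\{\alpha\le\alpha_1:T(\alpha)<\infty\}$ is closed. It does not contain $0$, so it has a least element $\alpha_*>0$. The solution $u=u_{\alpha_*}$ blows up at $T=T(\alpha_*)$, and it is a limit of solutions that exist for all times. By \eqref{lower} and Lemma \ref{comp}(a), $\J_{\xi,\theta}[u]\ge0$ for \emph{all} centers, including those with $\theta>T$. Limits of rescalings of $u$ inherit this property. By Lemma \ref{flat}(b), none of them is flat and nonzero.

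If (b) failed for $u$, Theorem \ref{blow} would apply and produce such a limit. This proves (b). Finally, normalizations of $u$ at times $t_n'\to T$ converge along a subsequence to a bounded, nonnegative, nonzero ancient solution. It is not flat, and its $\J_{0,0}$ is bounded by \eqref{decay}. This proves (a).
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{stat}]
If $L\le\kappa$, then \eqref{IE} gives $\int|w|\,d\rho\le\kappa^{1-p}\int|w|^p\,d\rho$. Hence $|w|$ takes only the values $0$ and $\kappa$, and $w$ is constant by continuity.

For $p\le p_S$ we give a short proof based on the idea, due to \cite{SWWY}, of expanding the Pohozaev identity in Hermite polynomials. Let $\omega$ be the modulus of continuity of $w$. The operator $e^{-rA}$ does not increase moduli of continuity, and it maps $L^\infty$ into Lipschitz functions uniformly for $r\ge\delta$. Splitting \eqref{IE} at a small $\delta$ gives $\omega(h)\le\frac12\omega(h)+Ch$. So $w$ and $F=f(w)$ are Lipschitz.

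Let $w_\lambda$ be the component of $w$ in the eigenspace of $A$ for the eigenvalue $\lambda$, and let $\psi=1/\hat k$. Then $F_\lambda=\psi(\lambda)w_\lambda$. Since $y\cdot\nabla=2(A+\Delta)$, we have $(y\cdot\nabla w)_\lambda=2\lambda w_\lambda+2\Delta w_{\lambda+1}$, and likewise for $F$. Integrate the identity $pF\,y\cdot\nabla w=w\,y\cdot\nabla F$ against $\rho$, and use
\[
p\psi(\lambda)-\psi(\lambda+1)=(p-1)\frac{\lambda\psi(\lambda)}{\lambda+\beta}.
\]
We obtain
\begin{equation}\label{poh}
\sum_{\lambda>0}\lambda\psi(\lambda)\Big(\|w_\lambda\|_2^2+\frac1{\lambda+\beta}\int w_\lambda\,\Delta w_{\lambda+1}\,d\rho\Big)=0.
\end{equation}

Let $\partial_i^*=-\partial_i+y_i/2$, so that $[\partial_i,\partial_j^*]=\delta_{ij}/2$. For a polynomial $\phi$,
\[
0\le\frac12\sum_{i,j}\|\partial_i^*\partial_j\phi-\partial_j^*\partial_i\phi\|_2^2=\|D^2\phi\|_2^2+\frac{d-1}2\|\nabla\phi\|_2^2-\|\Delta\phi\|_2^2.
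\]
Hence $\|\Delta w_{\lambda+1}\|_2^2\le(\lambda+1)(\lambda+\frac d2)\|w_{\lambda+1}\|_2^2$. Put $c_\lambda=\sqrt{\lambda\psi(\lambda)}\,\|w_\lambda\|_2$, so that $\sum c_\lambda^2=\int\nabla w\cdot\nabla F\,d\rho<\infty$. Then \eqref{poh} yields
\[
\sum_{\lambda>0}c_\lambda^2\le\sum_{\lambda>0}\Big(\frac{\lambda(\lambda+d/2)}{(\lambda+\beta)(\lambda+\beta+s)}\Big)^{1/2}\,\frac{c_\lambda^2+c_{\lambda+1}^2}2.
\]
Each square root is less than $1$, because $d/2\le2\beta+s$. So all $c_\lambda$ vanish and $w$ is constant. By \eqref{IE}, $w\in\{0,\pm\kappa\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
For $j\in L^1(0,\infty)$, the function $j^\sharp(r)=\int_r^\infty e^{r-r'}j(r')\,dr'$ lies in $L^1(0,\infty)$, and its transform is $(\hat j(1)-\hat j(\lambda))/(\lambda-1)$. In particular $(\lambda-1)\hat k_1=1-\mu\hat k$. Define
\[
\Theta(\lambda):=(\lambda+1)\hat k_1(\lambda)=1-\mu\hat k(\lambda)+2\hat k_1(\lambda).
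\]
The binomial series gives $\hat k(\lambda)=\sum_{i\ge0}a_i/(\lambda+\beta+i)$ with $a_i>0$. Thus $\hat k$ is not real off the real axis, and it is strictly decreasing on $[0,\infty)$. So $\lambda=1$ is the only zero of $1-\mu\hat k$ in $\operatorname{Re}\lambda\ge0$. Since $\hat k_1(1)>0$, the function $\Theta$ has no zero there.

The Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS} states that if $j_0\in L^1(0,\infty)$ and $1+\hat j_0$ has no zero in $\operatorname{Re}\lambda\ge0$, then $1/(1+\hat j_0)=1+\hat j_1$ for some $j_1\in L^1(0,\infty)$. We apply it to $\Theta$. Let $b=\hat k(1)/\hat k_1(1)>0$ and $j=k-bk_1$, so that $\hat j(1)=0$. Then
\[
\frac{\hat j}{1-\mu\hat k}=\frac{\lambda+1}{\lambda-1}\,\frac{\hat j}\Theta=\big(\hat j-2\widehat{j^\sharp}\big)(1+\hat j_1)
\]
is the transform of some $k_2\in L^1(0,\infty)$. This is the required identity.
\end{proof}

\begin{thebibliography}{99}

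\bibitem{B} I. Bustamante, \emph{A monotonicity formula for a semilinear fractional parabolic equation}, arXiv preprint, April 2025.

\bibitem{CDZ} K.-S. Chou, S.-Z. Du and G.-F. Zheng, \emph{On partial regularity of the borderline solution of semilinear parabolic problems}, Calc. Var. Partial Differential Equations 30 (2007), 251--275.

\bibitem{FdP} R. Ferreira and A. de Pablo, \emph{Blow-up for a fully fractional heat equation}, Discrete Contin. Dyn. Syst. 44 (2024).

\bibitem{GK85} Y. Giga and R. V. Kohn, \emph{Asymptotically self-similar blow-up of semilinear heat equations}, Comm. Pure Appl. Math. 38 (1985), 297--319.

\bibitem{GK87} Y. Giga and R. V. Kohn, \emph{Characterizing blowup using similarity variables}, Indiana Univ. Math. J. 36 (1987), 1--40.

\bibitem{GK89} Y. Giga and R. V. Kohn, \emph{Nondegeneracy of blowup for semilinear heat equations}, Comm. Pure Appl. Math. 42 (1989), 845--884.

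\bibitem{GMS} Y. Giga, S. Matsui and S. Sasayama, \emph{Blow up rate for semilinear heat equations with subcritical nonlinearity}, Indiana Univ. Math. J. 53 (2004), 483--514.

\bibitem{GLS} G. Gripenberg, S.-O. Londen and O. Staffans, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.

\bibitem{GOX} Y. Guo, Y. Ouyang and J. Xie, \emph{An optimal Liouville theorem for the fully fractional heat equation}, arXiv:2611.26767.

\bibitem{HV} M. A. Herrero and J. J. L. Vel\'azquez, \emph{Blow-up behaviour of one-dimensional semilinear parabolic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 131--189.

\bibitem{MZ98} F. Merle and H. Zaag, \emph{Optimal estimates for blowup rate and behavior for nonlinear heat equations}, Comm. Pure Appl. Math. 51 (1998), 139--196.

\bibitem{MZ00} F. Merle and H. Zaag, \emph{A Liouville theorem for vector-valued nonlinear heat equations and applications}, Math. Ann. 316 (2000), 103--137.

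\bibitem{MTZ} H. Miura, J. Takahashi and E. Zhanpeisov, \emph{Blow-up rate for the subcritical semilinear heat equation in non-convex domains}, arXiv:2510.17229.

\bibitem{N} E. Nelson, \emph{The free Markoff field}, J. Funct. Anal. 12 (1973), 211--227.

\bibitem{NS} K. Nystr\"om and O. Sande, \emph{Extension properties and boundary estimates for a fractional heat operator}, Nonlinear Anal. 140 (2016), 29--37.

\bibitem{Q} P. Quittner, \emph{Optimal Liouville theorems for superlinear parabolic problems}, Duke Math. J. 170 (2021), 1113--1136.

\bibitem{Qb} P. Quittner, \emph{An optimal Liouville theorem for the linear heat equation with a nonlinear boundary condition}, arXiv:2009.13923.

\bibitem{SWWY} Y. Sire, J. Wei, K. Wu and Z. Ye, \emph{Giga-Kohn-type results for the fully fractional heat equation}, arXiv:2607.16785.

\bibitem{ST} P. R. Stinga and J. L. Torrea, \emph{Regularity theory and extension problem for fractional nonlocal parabolic equations and the master equation}, SIAM J. Math. Anal. 49 (2017), 3893--3924.

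\end{thebibliography}

\end{document}
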